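# Twisting infinite hyperbolic surfaces: completeness, ergodicity, and the Kahn–Marković conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basmajian and Šarić proved that pairs of pants with arbitrary cuff lengths can be glued into a geodesically complete surface by a suitable choice of twists. Kahn and Marković conjectured that for flute surfaces the twists can even be chosen to make the geodesic flow ergodic. We prove that this is possible if and only if the cuff lengths satisfy $\liminf(\ell_{n+1}-\ell_n)\le 0$. In particular the conjecture fails for $\ell_n=\varepsilon n$. The obstruction is a sharp isoperimetric inequality that is independent of the twists and applies to every topological type. We also strengthen the completeness theorem in its full generality: the twists can be chosen from prescribed sets, under a sharp density condition.

## 1. Introduction

### 1.1. Setting

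Each of the three holes of a hyperbolic pair of pants is a geodesic boundary circle or a cusp. A *pants system* is a countably infinite family of pairs of pants, together with a pairing of some boundary circles of equal length. A pair of circles is a *glued cuff*, and an unpaired circle is a *free cuff*. The *dual graph* has the pants as vertices and the glued cuffs as edges. We assume it is connected. A *ray* is a one-sided infinite simple path in this graph.

A glued cuff $\alpha$ of length $\ell_\alpha$ carries a twist $t_\alpha\in\mathbb R/\ell_\alpha\mathbb Z$. We normalize so that $t_\alpha\in\{0,\ell_\alpha/2\}$ exactly when the seams on its two sides meet. The space of twist vectors $t=(t_\alpha)$ has the product topology.

Let $S(t)$ be the glued surface, and let $S^+(t)$ be $S(t)$ with funnels attached along the free cuffs. By [AR] and [BŠ, Theorem 3.4], adding closed half-planes to $S^+(t)$ gives a complete hyperbolic surface $X(t)$, whose convex core is the closure of $S(t)$.

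We call $t$ *complete* if no half-planes are needed. We call $t$ *parabolic* if $X(t)$ has no Green's function. By the Hopf–Tsuji theorem, this is equivalent to ergodicity of the geodesic flow. A parabolic surface has no funnels or half-planes, so parabolic implies complete.

The *tight flute* with lengths $(\ell_n)_{n\ge1}$ consists of pants $P_0,P_1,\dots$. Here $P_0$ has two cusps and the cuff $\alpha_1$, and $P_n$ has one cusp and the cuffs $\alpha_n,\alpha_{n+1}$, of lengths $\ell_n,\ell_{n+1}$.

### 1.2. Previous results

Extending examples of Matsuzaki, Basmajian and Šarić proved the following.

**Theorem** ([BŠ, Theorem 1]). *Every pants system has a complete twist vector.*

The following strengthening was then proposed; see [HPŠ, Conjecture 1.1] and [BHŠ, Question 1.9(3)].

**Conjecture** (Kahn–Marković). *Every tight flute with non-decreasing cuff lengths has a parabolic twist vector.*

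Basmajian, Hakobyan, Pandazis and Šarić further conjectured that zero and half twists suffice [HPŠ]. The best previous results known to us are these.

- Basmajian, Hakobyan and Šarić [BHŠ] proved that every twist vector of a tight flute is parabolic if $\sum e^{-\ell_n/2}=\infty$. For zero twists this condition is also necessary.
- Pandazis and Šarić [PŠ] proved that a tight flute with zero and half twists is parabolic if and only if it is complete.
- Hakobyan, Pandazis and Šarić [HPŠ] proved that any non-decreasing lengths can be *enlarged* so that the half-twist flute is parabolic. They gave a sufficient condition in terms of alternating sums of lengths, and deduced the conjecture when $\ell_n=\ell_{n+1}$ infinitely often. They extended their constructions to surfaces with countably many ends.
- For bounded cuff lengths, where twists do not affect parabolicity, Bordenave, Dong and Šarić [BDŠ] characterized it by a random walk on the dual graph.

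### 1.3. New results

Our first theorem determines exactly which lengths satisfy the conclusion of the conjecture. No monotonicity is assumed.

**Theorem A.** *For a tight flute with arbitrary lengths $\ell_n>0$, the following are equivalent.*

1. *Some twist vector is parabolic.*
2. $\liminf_{n\to\infty}(\ell_{n+1}-\ell_n)\le0$.
3. *Some twist vector with $t_\alpha\in\{0,\ell_\alpha/2\}$ for all $\alpha$ is parabolic.*
4. *The parabolic twist vectors form a dense $G_\delta$ set.*

*If these conditions fail, then $\inf_t\lambda_0(X(t))>0$, where $\lambda_0$ is the bottom of the spectrum of the Laplacian.*

Thus both conjectures are false, but zero and half twists suffice whenever any twists do. The main new implication is (1)⇒(2). For non-decreasing lengths, (2)⇒(3) can also be deduced from the alternating-sum condition of [HPŠ].

The criterion extends beyond flutes. An *admissible chain* is a sequence of distinct pants $P_1,P_2,\dots$ such that:

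- $P_n$ has holes $\alpha_n,\alpha_{n+1},\beta_n$ and is glued to $P_{n+1}$ along $\alpha_{n+1}$;
- each $\alpha_n$ is a separating cuff;
- each $\beta_n$ is a cusp or a separating cuff, and $\sup_n\ell_{\beta_n}<\infty$.

Such a chain converges to an end of the surface.

**Theorem B.** *Consider a pants system without free cuffs whose surface has countably many ends. Suppose each end $e$ other than a cusp is the limit of an admissible chain, and let $\ell_{e,n}$ be the length of the cuff $\alpha_n$ of that chain. Then (1), (3) and (4) are each equivalent to*

$$\liminf_{n\to\infty}(\ell_{e,n+1}-\ell_{e,n})\le0\quad\text{for every such }e.\tag{2$'$}$$

This includes the Loch Ness monsters of [HPŠ], with no restriction on the finite-type pieces cut off by the $\beta_n$.

The obstruction behind these theorems applies to all topological types. Choose a transverse direction on each glued cuff. Each glued boundary circle of a pair of pants $P$ is then incoming or outgoing. Let $\ell_{\rm in}(P)$ and $\ell_{\rm out}(P)$ be the total lengths of the two kinds. Free cuffs are not counted. For $\Delta>0$, call the system *$\Delta$-expanding* if the directions can be chosen so that

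$$\ell_{\rm out}(P)\ge\ell_{\rm in}(P)+\Delta\quad\text{for every }P.$$

Write $|\cdot|$ for length. Let $h(X)=\inf|\partial D|/\operatorname{area}(D)$, taken over compact smooth domains, be the Cheeger constant. Let $\delta(X)$ be the critical exponent of the covering group.

**Theorem C.** *For a $\Delta$-expanding system without free cuffs and every twist vector $t$,*

$$h(X(t))\ge\kappa:=\frac{\Delta}{\sqrt{\Delta^2+4\pi^2}},\qquad \lambda_0(X(t))\ge\frac{\kappa^2}{4},\qquad \delta(X(t))\le\frac12+\frac{\pi}{\sqrt{\Delta^2+4\pi^2}}.$$

*For the tight flute with $\ell_n=n\Delta$, we have $h(X(t))=\kappa$ for every $t$. Every gluing pattern without free cuffs admits $\Delta$-expanding lengths, for every $\Delta>0$.*

So there is no gluing pattern for which "complete" can be replaced by "parabolic" in the Basmajian–Šarić theorem. That theorem does, however, have a strengthening for all patterns and all lengths. Call a closed subset of a circle *$r$-dense* if every point is within distance $r$ of it.

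**Theorem D.** *Fix a gluing pattern and numbers $r_\alpha\ge0$ indexed by its glued cuffs. Suppose that*

$$\sum_{\alpha\in R}e^{-r_\alpha}=\infty\quad\text{for every ray }R.\tag{$*$}$$

*Then, for all cuff lengths and all $r_\alpha$-dense sets $T_\alpha\subset\mathbb R/\ell_\alpha\mathbb Z$, the complete twist vectors form a dense $G_\delta$ subset of $\prod T_\alpha$.*

*If $(*)$ fails, there are lengths and $r_\alpha$-dense sets $T_\alpha$ for which no vector in $\prod T_\alpha$ is complete.*

The case $r_\alpha\equiv0$ gives the Basmajian–Šarić theorem. Theorem D shows, for example, that the twists can always be taken to be integers. It also allows the twists to be prescribed arbitrarily outside any set of cuffs that meets every ray infinitely often.

## 2. Preliminaries

We use standard facts about hexagons, collars and geodesic representatives from [Bu].

**Seams.** A pair of pants is the double, along its three seams, of a right-angled hexagon. A cusp corresponds to a side that has degenerated to an ideal vertex. If the holes have lengths $\ell,\ell'>0$ and $b\ge0$, the seam between the first two has length $\eta$ given by

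$$\cosh\eta=\frac{\cosh(b/2)+\cosh(\ell/2)\cosh(\ell'/2)}{\sinh(\ell/2)\sinh(\ell'/2)}.\tag{2.1}$$

In particular $\cosh\eta\ge\coth(\ell/2)$, so

$$\sinh\eta\ge\frac1{\sinh(\ell/2)}\ge2e^{-\ell/2}.\tag{2.2}$$

**Capacity.** Put $\mathcal E(f)=\int|\nabla f|^2$. Suppose there are no free cuffs, and let $K$ be a closed disc in the interior of a pair of pants. Define $\operatorname{cap}_t(K)$ as the infimum of $\mathcal E(f)$ over compactly supported Lipschitz functions on $S(t)$ with $f\ge1$ on $K$. Smooth functions give the same infimum. For any such $K$,

$$t\text{ is parabolic}\iff\operatorname{cap}_t(K)=0.\tag{2.3}$$

Indeed, $X(t)$ is parabolic exactly when $K$ has zero capacity in $X(t)$ [Gr, Theorem 5.1]. That capacity is at most $\operatorname{cap}_t(K)$, and a parabolic $X(t)$ equals $S(t)$.

**Lemma 2.1.** *The complete twist vectors form a $G_\delta$ set, and so do the parabolic ones.*

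*Proof.* Fix a point $o$ inside a pair of pants, and let $Y_n$ be the union of the pants at graph distance at most $n$ from that one. The surface $Y_n$ depends on finitely many twists. A small change in them is realized by a bi-Lipschitz map with constant close to $1$, equal to the identity outside thin collars.

Hence the distance $R_n(t)$ from $o$ to the glued cuffs in $\partial Y_n$ is continuous in $t$. Completeness is equivalent to $\sup_nR_n(t)=\infty$, which is a $G_\delta$ condition.

If there are free cuffs, no vector is parabolic. Otherwise, every test function is supported in some $Y_n$, so each set $\{t:\operatorname{cap}_t(K)<1/k\}$ is open. Apply (2.3). ∎

**Lemma 2.2 (averaging).** *Let $Z$ be glued from pants, and let $\mathcal B$ be a set of boundary geodesics of $Z$ of length at most $b$. For every locally Lipschitz $f$ on $Z$ there is a locally Lipschitz $\tilde f$, constant on each member of $\mathcal B$, with*

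$$\mathcal E(\tilde f)+\int_Z(f-\tilde f)^2\le C_b\,\mathcal E(f).$$

*It equals $f$ on each pair of pants where $f$ is constant. If $f$ is smooth, or compactly supported, then so is $\tilde f$.*

*Proof.* By the collar lemma, the curves $\beta\in\mathcal B$ have disjoint collars of a width $w=w(b)>0$, each inside its own pair of pants. On such a collar the metric is

$$d\rho^2+\ell_\beta^2\cosh^2\!\rho\;d\theta^2,\qquad 0\le\rho<w,\quad\theta\in\mathbb R/\mathbb Z.$$

Let $\bar f(\rho)=\int f(\rho,\theta)\,d\theta$. The Cauchy–Schwarz and Wirtinger inequalities give, on the collar,

$$\int|\nabla\bar f|^2\le\int|\nabla f|^2,\qquad \int(f-\bar f)^2\le\Big(\frac{b\cosh w}{2\pi}\Big)^2\int|\nabla f|^2.$$

Fix a smooth cutoff $\psi(\rho)\in[0,1]$ that equals $1$ near $0$ and vanishes for $\rho\ge w/2$. Set $\tilde f=(1-\psi)f+\psi\bar f$ on the collars and $\tilde f=f$ elsewhere. The estimate follows from

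$$\nabla\tilde f=(1-\psi)\nabla f+\psi\nabla\bar f+(\bar f-f)\nabla\psi.$$

The other assertions are immediate from the definition. ∎

## 3. The isoperimetric inequality

In §§3.1–3.3 the system is $\Delta$-expanding, free cuffs are allowed, and $t$ is arbitrary. We regard the funnel at a free cuff as part of the adjacent pair of pants.

### 3.1. One pair of pants

Fix $P$. Attach funnels to its remaining boundary circles to obtain a complete surface $\widehat P$, homeomorphic to a thrice-punctured sphere. Each end of $\widehat P$ is incoming, outgoing, or neither.

A *region* is a closed subset $W\subset\widehat P$ with the following properties:

- it is a subsurface bounded by finitely many disjoint piecewise smooth Jordan curves;
- it contains a neighbourhood of each incoming end;
- it misses a neighbourhood of each outgoing end.

A region need not be connected. Let $V$ be the closure of its complement. Let $m(W)$ be the number of components of $V$ that are compact discs, and let $L(W)$ be the total length of the non-contractible components of $\partial W$.

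**Lemma 3.1.** *Every region satisfies*

$$L(W)\ge\ell_{\rm in}(P)-\Delta\big(\chi(W)+m(W)\big).$$

*Proof.* Each component of $\partial W$ bounds a unique disc or once-punctured disc in $\widehat P$. Any two of these discs are nested or disjoint, since together they contain at most two punctures. Removing the interiors of the maximal ones leaves a connected surface $C$ with $\chi(C)\le-1$. It is a component of $W$ or of $V$.

Every end of $\widehat P$ that is not an end of $C$ is encircled by a component of $\partial W$. That component is at least as long as the corresponding cuff.

Since $\chi(W)+\chi(V)=-1$, the assertion is equivalent to

$$L(W)\ge\ell_{\rm in}(P)+\Delta\big(1+\chi(V)-m(W)\big).$$

Note that the components of $V$ other than compact discs have $\chi\le0$.

If $C\subset W$, then every outgoing end is encircled. So $L(W)\ge\ell_{\rm out}(P)\ge\ell_{\rm in}(P)+\Delta$, while $\chi(V)\le m(W)$.

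If $C\subset V$, then every incoming end is encircled. So $L(W)\ge\ell_{\rm in}(P)$, while $\chi(V)\le m(W)-1$.

The inequality holds in both cases. ∎

A properly embedded arc in $P$ is *essential* if it is not homotopic into $\partial P$ relative to its endpoints.

**Lemma 3.2.** *A smooth essential arc $\tau\subset P$ with both endpoints on incoming circles has length at least $\Delta/2$.*

*Proof.* Let $W$ be a thin regular neighbourhood of the union of $\tau$ and all incoming funnels. Then $\chi(W)=-1$, and $m(W)=0$ because $\tau$ is essential. Lemma 3.1 gives $|\partial W|\ge\ell_{\rm in}(P)+\Delta$. As the neighbourhood shrinks, $|\partial W|$ tends to $\ell_{\rm in}(P)+2|\tau|$. ∎

### 3.2. Boundary length bounds the Euler characteristic

Call a non-contractible simple closed curve $c\subset X(t)$ *peripheral* if it is homotopic to a cusp or a free cuff. Put $\ell^*(c)=0$ in that case. Otherwise let $\ell^*(c)$ be the length of its geodesic representative.

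**Proposition 3.3.** *Let $D\subset X(t)$ be a compact connected subsurface with $\chi(D)<0$ and no contractible boundary curve. Then*

$$\sum_{c\subset\partial D}\ell^*(c)\ge\Delta\,|\chi(D)|.$$

*Proof.* For small $\varepsilon>0$, the surface $D$ is isotopic to a subsurface $D_\varepsilon\subset S(t)$ of the following standard form. Each boundary curve is either a horocycle of length $\varepsilon$, or the curve at distance $\varepsilon$ from its geodesic representative on the inner side.

Add to $D_\varepsilon$ the punctured discs cut off by its peripheral boundary curves, and call the result $A\subset S^+(t)$. Then $A$ meets finitely many pants, and

$$\chi(A)=\chi(D),\qquad|\partial A|=\cosh\varepsilon\sum_c\ell^*(c).$$

For small $\varepsilon$, a component of $\partial A$ parallel to a cuff misses all cuffs. Every other component crosses the cuffs transversally and is cut by them into essential arcs, because this holds for its geodesic representative.

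For each $P$, let $U_P$ be the part of $A$ in $P$, taken before gluing. Let $a_P$ be the length of $\partial A$ in $P$. Let $u_P^-$ and $u_P^+$ be the lengths of the intersections of $U_P$ with the incoming and outgoing circles, respectively.

Let $W_P\subset\widehat P$ be the union of $U_P$ and the closed incoming funnels. It is a region, and

$$|\partial W_P|=a_P+u_P^++\ell_{\rm in}(P)-u_P^-,\qquad \chi(W_P)=\chi(U_P)-\chi(U_P\cap\partial_{\rm in}P).\tag{3.1}$$

Consider a compact disc component $B$ of the closure of $\widehat P\setminus W_P$. Each closed outgoing funnel lies in a non-compact component of that closure, so it is disjoint from $B$. Hence $\partial B$ is made of pieces of $\partial A$ and pieces of incoming circles.

Being contractible, $\partial B$ is neither a whole incoming circle nor a whole component of $\partial A$. It therefore alternates between arcs of $\partial A\cap P$ and arcs of incoming circles. The former are essential, so there are at least two of them. By Lemma 3.2, $|\partial B|\ge\Delta$.

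Combining this with Lemma 3.1 gives

$$|\partial W_P|\ge L(W_P)+\Delta\,m(W_P)\ge\ell_{\rm in}(P)-\Delta\chi(W_P).$$

By (3.1), this says

$$a_P+u_P^+-u_P^-\ge-\Delta\chi(W_P).\tag{3.2}$$

Now sum over $P$. Only finitely many terms are non-zero. Each glued cuff occurs once as an incoming circle and once as an outgoing circle. So the terms $u_P^\pm$ cancel, and (3.1) gives $\sum_P\chi(W_P)=\chi(A)$. Thus $|\partial A|\ge\Delta|\chi(D)|$. Let $\varepsilon\to0$. ∎

### 3.3. Arbitrary domains

The reduction of linear isoperimetric inequalities to geodesic subsurfaces goes back to Fernández and Rodríguez [FR]. We need a version with the sharp constant that allows free cuffs. Let $X^0$ be $X(t)$ with the open funnels removed.

**Proposition 3.4.** *Let $D\subset X^0$ be a compact smooth subsurface such that each free cuff is either disjoint from $D$ or a component of $\partial D$. Let $\partial'D$ be $\partial D$ minus the free cuffs. Then*

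$$|\partial'D|\ge\kappa\operatorname{area}(D).$$

*Proof.* We use two primitives $\omega$ of the area form. On the upper half-plane, and on its quotient by $z\mapsto z+1$, take $\omega=dx/y$. On a hyperbolic cylinder, use positively oriented Fermi coordinates $(\rho,x)$ with metric $d\rho^2+\cosh^2\!\rho\,dx^2$, and take $\omega=\sinh\rho\,dx$. Both forms have pointwise norm at most $1$, and the second vanishes along the core geodesic.

We may assume that $D$ is connected. Suppose a boundary curve $c$ bounds a disc $B$ in $X(t)$. If $D\subset B$, then lifting to the plane and applying Stokes' theorem gives $\operatorname{area}(D)\le\operatorname{area}(B)\le|c|$, which suffices. Otherwise replace $D$ by $D\cup B$, which has more area and less boundary. So we may assume that no boundary curve is contractible.

If $D$ is an annulus, lift it to the corresponding cyclic cover. Stokes' theorem gives $\operatorname{area}(D)\le|\partial'D|$, which again suffices.

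Now let $\chi(D)<0$. Orient each component $c$ as part of $\partial D$. Lift it to a closed curve $\tilde c$ in its cyclic cover, and put $a(c)=\int_{\tilde c}\omega$.

By Stokes' theorem, $\operatorname{area}(D)-\sum_ca(c)$ is constant during an isotopy of $D$. For the surfaces $D_\varepsilon$ of the previous proof, as $\varepsilon\to0$, each $a(c)$ tends to $0$ and the area tends to $2\pi|\chi(D)|$ by Gauss–Bonnet. Hence

$$\operatorname{area}(D)=2\pi|\chi(D)|+\sum_ca(c).\tag{3.3}$$

Put $\sigma=\sqrt{1-\kappa^2}$, so that $\sigma\Delta=2\pi\kappa$. If $c$ is not peripheral, choose $x$ to increase by $\ell^*(c)$ along $\tilde c$. By Cauchy–Schwarz, $|\sigma+\kappa\sinh\rho|\le\cosh\rho$. So the form $\sigma\,dx+\kappa\omega$ has norm at most $1$, and

$$|c|\ge\sigma\ell^*(c)+\kappa a(c).$$

This inequality also holds for peripheral $c$, since $|a(c)|\le|c|$. For a free cuff, $\ell^*(c)=a(c)=0$. Summing over $\partial'D$ and using Proposition 3.3 and (3.3), we obtain

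$$|\partial'D|\ge\sigma\Delta|\chi(D)|+\kappa\big(\operatorname{area}(D)-2\pi|\chi(D)|\big)=\kappa\operatorname{area}(D).\qquad∎$$

We now apply Cheeger's argument [Ch]. Let $f$ be smooth and compactly supported on $X^0$, and constant on each free cuff. For almost every $s>0$, Proposition 3.4 applies to $\{f^2\ge s\}$. The coarea formula gives

$$\kappa\int f^2\le\int|\nabla(f^2)|\le2\|f\|_2\|\nabla f\|_2.$$

Therefore

$$\int_{X^0}f^2\le\frac4{\kappa^2}\,\mathcal E(f).\tag{3.4}$$

### 3.4. Proof of Theorem C

*The bounds.* Without free cuffs, $X^0=X(t)$. The bounds on $h$ and $\lambda_0$ are Proposition 3.4 and (3.4). The bound on $\delta$ follows from the Elstrodt–Patterson–Sullivan formula $\lambda_0=\delta(1-\delta)$, valid whenever $\delta\ge1/2$ [Su].

*Sharpness.* The tight flute with $\ell_n=n\Delta$ is $\Delta$-expanding when every cuff is directed away from $P_0$. Consider the covering $\widehat P_0\to X(t)$ associated with $\pi_1(P_0)$.

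The Cheeger constant equals $\inf\int|\nabla f|/\int f$ over non-zero, smooth, compactly supported $f\ge0$. Summing $f$ over the fibres of a covering preserves $\int f$ and does not increase $\int|\nabla f|$. Hence $h(X(t))\le h(\widehat P_0)$.

In $\widehat P_0$, take the $\rho$-neighbourhood of $P_0$ and cut off the cusps along arbitrarily short horocycles. This gives

$$h(\widehat P_0)\le\frac{\Delta\cosh\rho}{2\pi+\Delta\sinh\rho}.$$

For $\sinh\rho=\Delta/2\pi$, the right side equals $\kappa$.

*Existence of expanding lengths.* Exhaust the vertices of the dual graph by finite sets $\emptyset=F_0\subset F_1\subset\cdots$. For a vertex $v$, let $n(v)$ be the largest $n$ such that some ray from $v$ avoids $F_n$, and choose such a ray $R_v$.

The graph is connected and locally finite, so only finitely many vertices lie outside the infinite components of the complement of $F_n$. Thus $n(v)\to\infty$, and each edge lies on only finitely many of the rays $R_v$.

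Send four units of flow along each $R_v$ and add these flows. Every vertex now has net outflow $4$. On each edge carrying zero flow, put one unit in either direction. Since degrees are at most $3$, every vertex still has net outflow at least $1$. Direct each cuff along the flow, and give it length $\Delta$ times the amount it carries. The resulting system is $\Delta$-expanding. ∎

## 4. Proofs of Theorems A and B

We prove Theorem B first. Clearly (3) and (4) each imply (1).

### 4.1. Condition (1) implies (2′)

Suppose some admissible chain has $\ell_{n+1}-\ell_n\ge\Delta>0$ for all $n\ge N$. Fix any $t$, and let $Z=\bigcup_{n\ge N}P_n$.

View $Z$ as the surface of a pants system in its own right. Its free cuffs are $\alpha_N$ and those $\beta_n$ that are not cusps. Their lengths are bounded. Directing the other cuffs towards the end makes this system $\Delta$-expanding.

Let $f$ be smooth and compactly supported on $S(t)$. Apply Lemma 2.2 to $f|_Z$ and all free cuffs of $Z$. Inequality (3.4) applies to $\tilde f$, extended by zero over any half-planes in the completion of $Z$. Hence

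$$\int_Zf^2\le2\int_Z\tilde f^2+2\int_Z(f-\tilde f)^2\le C\,\mathcal E(f),$$

with $C$ independent of $f$. For a disc $K\subset P_N$ this gives $\operatorname{cap}_t(K)\ge\operatorname{area}(K)/C>0$. By (2.3), $t$ is not parabolic. ∎

### 4.2. Making one end parabolic

We use an idea from [PŠ]: a symmetric end has zero capacity if one half of it, drawn in the hyperbolic plane, narrows to a single ideal point. The matrix computation below verifies this narrowing without any monotonicity assumption.

**Proposition 4.1.** *Let an admissible chain converge to the end $e$ and satisfy $\liminf(\ell_{n+1}-\ell_n)\le0$. There are twists in $\{0,\ell_n/2\}$ on its cuffs $\alpha_n$, $n\ge2$, with the following property, whatever the other twists are.*

*For every compact $K\subset S(t)$ and every $\varepsilon>0$, there is a locally Lipschitz function $f$ on $S(t)$ with $f=0$ on $K$, $f=1$ on a neighbourhood of $e$, and $\mathcal E(f)<\varepsilon$.*

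*Proof.* Put $d_n=\ell_{n+1}-\ell_n$. Choose an infinite set $J\subset\{2,3,\dots\}$ with

$$\sum_{n\in J}\max(d_n,0)<\infty.\tag{4.1}$$

Let $\eta_n$ be the length of the seam of $P_n$ from $\alpha_n$ to $\alpha_{n+1}$.

**Step 1: the twists.** In the upper half-plane $\mathbb H$, consider the translations along the imaginary axis and along the unit semicircle,

$$\mathsf A(u)=\begin{pmatrix}e^{u/2}&0\\0&e^{-u/2}\end{pmatrix},\qquad \mathsf B(\eta)=\begin{pmatrix}\cosh\frac\eta2&\sinh\frac\eta2\\ \sinh\frac\eta2&\cosh\frac\eta2\end{pmatrix}.$$

Define $M_1=\mathrm{Id}$ and

$$M_{n+1}=\begin{cases}M_n\,\mathsf B(\eta_n),&n\notin J,\\ M_n\,\mathsf A(\ell_n/2)\,\mathsf B(\eta_n)\,\mathsf A(-\ell_{n+1}/2),&n\in J.\end{cases}$$

Let $g_n=M_n(i\mathbb R_+)$ and $I_n=M_n([i,ie^{\ell_n/2}])\subset g_n$. The segment $I_n$ has length $\ell_n/2$.

The common perpendicular of $g_n$ and $g_{n+1}$ has length $\eta_n$. It joins the initial points of $I_n$ and $I_{n+1}$ if $n\notin J$, and their terminal points if $n\in J$. In both cases the two segments lie on the same side of it. These three arcs are therefore consecutive sides of a copy $H_n$ of the hexagon of $P_n$, lying between $g_n$ and $g_{n+1}$.

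Double $\Omega=\bigcup H_n$ along all seams. The result is the chain, glued with twists in $\{0,\ell_n/2\}$. These are the twists we choose.

**Step 2: the geodesics $g_n$ shrink to a point.** Each matrix $M_n^{-1}M_{n+1}$ has positive entries. So for $n\ge2$ the sets $M_n(\{\operatorname{Re}z\ge0\})$ are nested Euclidean half-discs, and the base of each lies in the interior of the base of the previous one. If $(p_n,q_n)$ is the bottom row of $M_n$, then the $n$-th half-disc has diameter $1/(p_nq_n)$.

For $n\notin J$ we have $p_{n+1}\ge p_n$ and $q_{n+1}\ge q_n$. For $n\in J$, write $c=\cosh(\eta_n/2)$ and $s=\sinh(\eta_n/2)$. Multiplying the matrices gives

$$p_{n+1}\ge p_n\,c\,e^{-d_n/4},\qquad q_{n+1}=p_n\,s\,e^{(\ell_n+\ell_{n+1})/4}+q_n\,c\,e^{d_n/4}.$$

Since $p_2>0$, condition (4.1) implies $\inf_{n\ge2}p_n>0$. Also, for $n\in J$, inequality (2.2) gives

$$p_{n+1}q_{n+1}\ge p_nq_n+\tfrac12p_n^2\,e^{\ell_n/2}\sinh\eta_n\ge p_nq_n+p_n^2.$$

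As $J$ is infinite, $p_nq_n\to\infty$. The half-discs therefore shrink to a point $\xi\in\mathbb R$. Each $H_n$ has positive Euclidean distance from $\xi$, and $H_n\to\xi$ as $n\to\infty$.

**Step 3: the function.** Choose $N$ so large that $\alpha_{N+1}$ separates $K$ from $e$. Choose $R>0$ so that $H_1,\dots,H_N$ miss the disc $|z-\xi|<R$. For $0<r<R$, put

$$\phi(z)=\min\left\{1,\frac{\log^+(R/|z-\xi|)}{\log(R/r)}\right\}.$$

Energy is conformally invariant, so the energy of $\phi$ on $\mathbb H$ is $\pi/\log(R/r)$. Use $\phi$ on both copies of $\Omega$. This defines a function on the chain with energy at most $2\pi/\log(R/r)$. It vanishes on $P_1,\dots,P_N$ and equals $1$ on $P_n$ for all large $n$.

Apply Lemma 2.2 to make the function constant on each cuff $\beta_n$. The cuffs $\alpha_1$ and $\beta_n$ are separating, so each component of the complement of the chain is attached along exactly one of them. Extend the function by constants over these components.

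The resulting function vanishes on $K$ and equals $1$ near $e$. Its energy is at most $2\pi C_b/\log(R/r)$, where $b$ bounds the lengths of the $\beta_n$. This is less than $\varepsilon$ for small $r$. ∎

### 4.3. Condition (2′) implies (3) and (4)

Fix a twist vector $t^0$ and a finite set $F$ of cuffs. Chains converging to different ends share only finitely many pants. Enumerate the chains and delete an initial segment of each in turn, so that no two share a pair of pants and none contains a cuff of $F$.

On each chain use the twists of Proposition 4.1, and keep $t^0$ on all other cuffs. We show that the resulting vector $t$ is parabolic.

Fix a disc $K$ and $\varepsilon>0$, and list all the ends as $e_1,e_2,\dots$. For each $j$ there is a function $f_j$ that vanishes on $K$, equals $1$ near $e_j$, and has energy less than $2^{-j}\varepsilon$. For a cusp, take a logarithmic cutoff in a punctured-disc coordinate. For any other end, use Proposition 4.1.

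The space of ends is compact. So for some $k$, the function $f=1-\max(f_1,\dots,f_k)$ is non-positive outside a compact set. Its positive part has compact support, equals $1$ on $K$, and has energy at most $\sum_j\mathcal E(f_j)<\varepsilon$. By (2.3), $t$ is parabolic.

Taking $t^0=0$ proves (3). Since $t$ agrees with $t^0$ on $F$, the parabolic vectors are dense, and Lemma 2.1 gives (4). This proves Theorem B. ∎

### 4.4. Proof of Theorem A

The equivalences are a special case of Theorem B. It remains to prove the uniform spectral bound.

Suppose $\ell_{n+1}-\ell_n\ge\Delta>0$ for $n\ge N$. Put $\ell_n'=n\ell_N/N$ for $n\le N$, and $\ell_n'=\ell_n$ for $n\ge N$. The flute with these lengths is $\min(\Delta,\ell_N/N)$-expanding.

For $n<N$, fix bi-Lipschitz maps $P_n\to P_n'$ that preserve the feet of the seams and have constant speed on each boundary circle. Given $t$, define $t'$ by $t_n'/\ell_n'=t_n/\ell_n$. The chosen maps glue to a map $X(t)\to X'(t')$ that is an isometry beyond $\alpha_N$, including on any half-planes. Its bi-Lipschitz constant is independent of $t$.

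Rayleigh quotients therefore change by a bounded factor. Theorem C applied to $X'(t')$ gives $\inf_t\lambda_0(X(t))>0$. ∎

## 5. Proof of Theorem D

As in [BŠ], we control a countable dense family of geodesic rays. Their proof traps each ray in a finite subsurface, which requires an exact choice of twist. We only steer the ray so that it gains a definite length at each new cuff.

**Lemma 5.1.** *Each boundary circle $\alpha$ of a pair of pants $P$ has a marked point with the following property. Any geodesic arc that enters $P$ through $\alpha$, within distance $r$ of that point along $\alpha$, and ends on $\partial P$ has length at least $e^{-r}/2$.*

*Proof.* The universal cover of $P$ is the convex hull of its limit set. So it contains an ideal triangle with one side a lift of $\alpha$. Normalize the vertices to be $0,1,\infty$, with that side the imaginary axis, and mark the projection of $i$.

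The arc has a lift starting at $ie^u$ with $|u|\le r$. This lift must meet one of the other two sides of the triangle. Their distances from $ie^u$ are $\operatorname{arsinh}(e^{u})$ and $\operatorname{arsinh}(e^{-u})$. Both are at least $\operatorname{arsinh}(e^{-r})\ge e^{-r}/2$. ∎

**Sufficiency.** Assume $(*)$, and fix a point $o$ in the interior of a pair of pants. A *partial assignment* is a choice of $t_\alpha\in T_\alpha$ for finitely many $\alpha$.

*Claim.* Given a unit vector $v$ at $o$ and $L>0$, every partial assignment extends to one with the following property. Whatever the remaining twists are, the geodesic with initial vector $v$ stays in $S^+(t)$ up to time $L$.

To prove this, follow the geodesic through the pants. It meets cuffs transversally. When it reaches an assigned cuff, continue across it. When it reaches an unassigned glued cuff $\alpha$, choose $t_\alpha\in T_\alpha$ so that it enters the next pair of pants within distance $r_\alpha$ of the marked point. This is possible because $T_\alpha$ is $r_\alpha$-dense.

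If the geodesic enters a funnel, stays in one pair of pants forever, or exceeds length $L$ after finitely many crossings, we are done. Otherwise it makes infinitely many crossings within total length $L$.

By Lemma 5.1, each passage through a given pair of pants has length at least a positive constant depending on that pair of pants. So each pair of pants is visited only finitely often. The crossed cuffs therefore form an infinite, connected, locally finite subgraph of the dual graph. By König's lemma, this subgraph contains a ray $R$.

All but finitely many cuffs $\alpha\in R$ were initially unassigned. The passage following the first crossing of such a cuff has length at least $e^{-r_\alpha}/2$, and these passages are distinct. By $(*)$ their total length is infinite. This contradiction proves the claim.

Now let $(v_j)$ be a dense sequence of unit vectors at $o$. Start with any partial assignment and apply the claim successively to all pairs $(v_j,L)$ with $L\in\mathbb N$. Choose any twists still unassigned arbitrarily in their sets $T_\alpha$.

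For the resulting $t$, the ray in each direction $v_j$ stays in $S^+(t)$ forever. If $X(t)$ contained an added half-plane, a non-empty open set of directions at $o$ would give rays meeting its interior. So $t$ is complete.

The initial partial assignment was arbitrary, so complete vectors are dense in $\prod T_\alpha$. They form a $G_\delta$ set by Lemma 2.1.

**Sharpness.** Suppose a ray has edges $\alpha_1,\alpha_2,\dots$ with $\sum e^{-r_n}<\infty$, where $r_n=r_{\alpha_n}$. After deleting an initial segment, we may assume that $r_n\ge1$.

Give $\alpha_n$ length $2r_n$, and give every other cuff length $1$. For $n\ge2$, let $T_{\alpha_n}$ consist of the single twist for which the seam from $\alpha_{n-1}$ to $\alpha_n$ meets the seam from $\alpha_n$ to $\alpha_{n+1}$. A single point is $r_n$-dense in a circle of length $2r_n$. Leave all other twists unrestricted.

By (2.1), the seam from $\alpha_n$ to $\alpha_{n+1}$ has length $\eta_n$ satisfying

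$$\frac{\eta_n^2}{2}\le\cosh\eta_n-1\le\frac{\cosh(1/2)+\cosh(r_n-r_{n+1})}{\sinh r_n\,\sinh r_{n+1}}\le C\big(e^{-r_n}+e^{-r_{n+1}}\big)^2.$$

Hence $\sum\eta_n<\infty$. For every $t\in\prod T_\alpha$, these seams form a path of finite length that leaves every compact subset of $S^+(t)$. So no such $t$ is complete. ∎
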